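\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\tfP}{\mathring{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[The obstruction space of an ASD manifold]{Vanishing and dimension bounds for the obstruction space of an anti-self-dual four-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M^4,g)$ be a closed, oriented, anti-self-dual four-manifold with Yamabe invariant $Y>0$. We prove that the second cohomology group of its deformation complex vanishes if $2\chi+3\tau\geq -Y^2/(3\pi^2)$. This improves the constant in a theorem of Gover and Gursky by a factor of eight. When the inequality fails, we prove that the dimension of this group is at most a universal constant times $|2\chi+3\tau|/Y^2$.
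\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M^4$ is a smooth, closed, connected, oriented four-manifold. A metric $g$ on $M^4$ is \emph{anti-self-dual} (ASD) if the self-dual part $W^+$ of its Weyl tensor vanishes. This condition depends only on the conformal class $[g]$, and it is equivalent to the integrability of the twistor space \cite{AHS}. We will be concerned with ASD metrics whose Yamabe invariant
\begin{align*}
Y=Y(M^4,[g])=\inf_{\tilde g\in[g]}\ \mathrm{Vol}(\tilde g)^{-1/2}\int R_{\tilde g}\,dv_{\tilde g}
\end{align*}
is positive. Such a metric admits no non-zero self-dual harmonic two-form \cite{LeB86}, so the Euler characteristic and signature satisfy
\begin{align}\label{betti}
2\chi(M^4)+3\tau(M^4)=4-4b_1-b_2 .
\end{align}

\subsection{The ASD deformation complex}

Let $\cW^+$ be the bundle of self-dual algebraic Weyl tensors. The deformations of an ASD conformal structure are governed by the elliptic complex
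\begin{align*}
\Gamma(T^*M^4)\xrightarrow{\ \mathcal K\ }\Gamma(S^2_0T^*M^4)\xrightarrow{\ \cD\ }\Gamma(\cW^+),
\end{align*}
where $\mathcal K$ is the conformal Killing operator and $\cD$ is the linearization of $W^+$; see \cite{Itoh,KK,Via}. Denote its cohomology groups by $H^i_{ASD}$. Then $H^2_{ASD}=\ker\cD^*$, where
\begin{align*}
(\cD^*U)_{ij}=2\left(\nabla^k\nabla^\ell U_{ikj\ell}+P^{k\ell}U_{ikj\ell}\right)
\end{align*}
and $P$ is the Schouten tensor. One calls $(M^4,g)$ \emph{unobstructed} if $H^2_{ASD}=\{0\}$. This is the hypothesis of the connected sum theorems of Donaldson--Friedman \cite{DF} and Floer \cite{Floer}. In general, the moduli space near $[g]$ is the zero set of a map from a neighborhood of $0\in H^1_{ASD}$ to $H^2_{ASD}$, modulo conformal automorphisms. The following statement is usually credited to Singer.

\begin{conjecture}\label{Singer}
An ASD manifold with $Y>0$ is unobstructed.
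\end{conjecture}

It has been checked for various explicit families, such as the metrics of \cite{LeB91}. Gover and Gursky \cite[Theorem 1.5]{GG} found a criterion that involves only conformal invariants: an ASD manifold with $Y>0$ is unobstructed if
\begin{align}\label{GGcond}
2\chi(M^4)+3\tau(M^4)\geq-\frac{1}{24\pi^2}\,Y^2 .
\end{align}
Our first result enlarges the constant by a factor of eight.

\begin{theorem}\label{Main}
Let $(M^4,g)$ be ASD with $Y=Y(M^4,[g])>0$. If
\begin{align}\label{cond}
2\chi(M^4)+3\tau(M^4)\geq-\frac{1}{3\pi^2}\,Y^2,
\end{align}
then $(M^4,g)$ is unobstructed.
\end{theorem}

For example, if $Y$ has the Fubini--Study value $12\sqrt2\,\pi$, then (\ref{GGcond}) reads $b_2+4b_1\leq16$, while (\ref{cond}) reads $b_2+4b_1\leq100$. Our second result has no topological hypothesis. It shows that the ratio appearing in (\ref{cond}) always controls the number of obstructions, and does so linearly.

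\begin{theorem}\label{Dim}
There is a universal constant $C$ such that every ASD manifold $(M^4,g)$ with $Y>0$ satisfies
\begin{align*}
\dim H^2_{ASD}(M^4,g)\leq C\,\frac{\max\{0,\,-2\chi(M^4)-3\tau(M^4)\}}{Y^2}.
\end{align*}
\end{theorem}

The index of the complex is $\frac12(15\chi+29\tau)=15-15b_1-7b_2$ (see \cite{KK}), and $\dim H^0_{ASD}\leq15$. We therefore also obtain a bound for the space of infinitesimal deformations.

\begin{corollary}
If $(M^4,g)$ is ASD with $Y>0$, then
\begin{align*}
\dim H^1_{ASD}(M^4,g)\leq 7b_2+15b_1+C\,(b_2+4b_1)\,Y^{-2}.
\end{align*}
\end{corollary}

These results do not decide Conjecture \ref{Singer}, and we do not claim that the constant in (\ref{cond}) is optimal.

We take two things from \cite{GG}: the Weitzenb\"ock formulas for $U\in\ker\cD^*$, and the idea of choosing the conformal metric by a modified functional determinant. Two further ideas give Theorem \ref{Main}.

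The first is to split $\nabla U$ into its divergence $\psi$ and a twistor part $\eta$, as in Friedrich's estimate for the Dirac operator \cite{Fr}. We prove a new integral identity, (\ref{IdC}) below, in which the trace-free Schouten tensor $\tfP$ appears only through a term $\tfP*\psi*\eta$.

The second is to use the differential inequality for the scalar curvature three times. It bounds $\int|\tfP|^2|U|^2$, as in \cite{GG}. It also gives a definite positive lower bound for the scalar curvature. Finally, it provides a positive supersolution, and the classical ground state substitution then controls the term $\tfP*\psi*\eta$.

For Theorem \ref{Dim}, we weight $U$ and $\psi$ by powers of a solution of $-\Delta u+u^2=|\tfP|^2$. This turns elements of $\ker\cD^*$ into negative directions for a second order Schr\"odinger operator. These are counted by the Cwikel--Lieb--Rozenblum inequality of Gursky--Kelleher--Streets \cite{GKS}.

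\subsection{Organization}
Section \ref{Back} fixes conventions and contains the linear algebra. The integral identities are proved in Section \ref{WF}. Theorems \ref{Main} and \ref{Dim} are proved in Sections \ref{MainProof} and \ref{DimProof}. The conformal metric used in Section \ref{MainProof} is constructed in the Appendix.

\section{Background}\label{Back}

\subsection{Conventions}
We follow the sign conventions of \cite{GG}. Thus $\Delta=\nabla^k\nabla_k$, $[\nabla_a,\nabla_b]\omega_c=R_{abc}{}^d\omega_d$, and
\begin{align}\label{Rm}
R_{abcd}=W_{abcd}+g_{ac}P_{bd}-g_{bc}P_{ad}+g_{bd}P_{ac}-g_{ad}P_{bc}.
\end{align}
We set $J=\operatorname{tr}P=R/6$ and $\tfP=P-\frac14Jg$, so that $Ric=2P+Jg$. Pointwise norms are full tensor norms, $\|\cdot\|$ is the $L^2$-norm, and $X\hook$ denotes contraction of $X$ with the first index. We omit the volume form from integrals.

The Bianchi identities give $\nabla^m\tfP_{mk}=\frac34\nabla_kJ$. If $g$ is ASD, they also show that the Cotton tensor $\nabla_\ell P_{km}-\nabla_kP_{\ell m}$ is anti-self-dual in $k,\ell$. In this case the Chern--Gauss--Bonnet and signature formulas combine to give
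\begin{align}\label{CGB}
\int\Big(\frac34J^2-|\tfP|^2\Big)=2\pi^2\left(2\chi(M^4)+3\tau(M^4)\right).
\end{align}
The equation $\cD^*U=0$ is conformally invariant when $U$ is rescaled like the Weyl tensor. Hence $\dim H^2_{ASD}$ may be computed with any metric in $[g]$.

\subsection{Linear algebra}
We use two standard facts. For $U\in\cW^+$ and a vector $X$,
\begin{align}\label{quarter}
|X\hook U|^2=\tfrac14|X|^2|U|^2 .
\end{align}
Also, if $h$ is symmetric and trace-free and $\Omega\in\Lambda^2_+$, then the skew part of $h_m{}^k\Omega_{k\ell}$ is anti-self-dual.

Let $\cS\subset T^*M^4\otimes\Lambda^2_+$ be the rank eight bundle of tensors $\psi_{\ell ij}$ with $g^{\ell i}\psi_{\ell ij}=0$. Let $\Pi$ denote the orthogonal projection from four-tensors onto $\cW^+$.

\begin{lemma}\label{alg}
For $\psi\in\cS$ and any vector $X$,
\begin{align*}
|\Pi(X\otimes\psi)|^2=\tfrac14|X|^2|\psi|^2-\tfrac38|X\hook\psi|^2 .
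\end{align*}
\end{lemma}

\begin{proof}
Choose a basis $I_1,I_2,I_3$ of $\Lambda^2_+$ that satisfies the quaternion relations as endomorphisms. Write $\psi=\frac12\sum_\alpha\psi^\alpha\otimes I_\alpha$, so that $|\psi|^2=\sum|\psi^\alpha|^2$. The trace condition is $\sum I_\alpha\psi^\alpha=0$. Applying $I_\gamma$ to it gives $\psi^\gamma=\sum\epsilon_{\gamma\alpha\beta}I_\beta\psi^\alpha$.

Put $N_{\alpha\beta}=\langle X,I_\beta\psi^\alpha\rangle$. The components of $X\otimes\psi$ in the orthonormal basis $\frac14I_\beta\otimes I_\alpha$ of $\Lambda^2_+\otimes\Lambda^2_+$ are $\frac12N_{\alpha\beta}$, and $\cW^+$ corresponds to the symmetric trace-free matrices. The matrix $N$ is trace-free, and $|N|^2=|X|^2|\psi|^2-|X\hook\psi|^2$. Since $\sum\epsilon_{\gamma\alpha\beta}N_{\alpha\beta}=\langle X,\psi^\gamma\rangle$, its skew part has squared norm $\frac12|X\hook\psi|^2$. The formula follows.
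\end{proof}

For $U\in\Gamma(\cW^+)$ and an orthonormal frame $\{e_m\}$, define
\begin{align*}
\psi_{\ell ij}=\nabla^kU_{k\ell ij},\qquad \eta_m=\nabla_mU-\tfrac85\,\Pi(e_m\otimes\psi)\in\cW^+ .
\end{align*}
Then $\psi\in\Gamma(\cS)$, and $\psi_{[\ell ij]}=0$. We write $\tfP(\psi,\psi)=\tfP^{mk}\psi_{mij}\psi_k{}^{ij}$, and use the same notation for other symmetric tensors.

\begin{lemma}\label{split}
We have
\begin{align}
|\nabla U|^2&=\tfrac85|\psi|^2+|\eta|^2, \label{gradU}\\
\tfP^{mk}\psi^{\ell ij}\nabla_mU_{k\ell ij}&=-\tfrac35\tfP(\psi,\psi)+\Theta, \label{cubic}
\end{align}
where $\Theta=\tfP^{mk}\langle\eta_m,e_k\otimes\psi\rangle$ satisfies $|\Theta|\leq\frac12|\tfP||\psi||\eta|$.
\end{lemma}

\begin{proof}
By the definition of $\psi$, we have $\sum\langle\nabla_mU,\Pi(e_m\otimes\psi)\rangle=|\psi|^2$. By Lemma \ref{alg}, $\sum|\Pi(e_m\otimes\psi)|^2=\frac58|\psi|^2$. These two facts give (\ref{gradU}).

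The left side of (\ref{cubic}) equals $\frac85\tfP^{mk}\langle\Pi(e_m\otimes\psi),\Pi(e_k\otimes\psi)\rangle+\Theta$. Polarizing Lemma \ref{alg} and using $\operatorname{tr}\tfP=0$ gives (\ref{cubic}). Finally, $\Theta=\sum\langle\tfP(e_m)\hook\eta_m,\psi\rangle$, so the bound on $\Theta$ follows from (\ref{quarter}) and the Cauchy--Schwarz inequality.
\end{proof}

\section{Weitzenb\"ock formulas}\label{WF}

In this section $g$ is an arbitrary ASD metric and $U\in\ker\cD^*$. We start from the following formulas of Gover and Gursky.

\begin{theorem}[{\cite[Lemma 3.5 and Theorem 3.6]{GG}}]
We have $\nabla^\ell\psi_{\ell ij}=0$, and
\begin{align}
\Delta\psi_{\ell ij}&=-2P^{mk}\nabla_mU_{k\ell ij}-U_{k\ell ij}\nabla^kJ+3J\psi_{\ell ij},\label{GG1}\\
\tfrac12\Delta U_{k\ell ij}&=\nabla_k\psi_{\ell ij}-\nabla_\ell\psi_{kij}+P_k{}^mU_{m\ell ij}-P_\ell{}^mU_{mkij}+JU_{k\ell ij}.\label{GG2}
\end{align}
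\end{theorem}

To rewrite them, set
\begin{align*}
A=\tfrac14\left(-\Delta U+3JU\right)\in\Gamma(\cW^+),\qquad V_{m\ell ij}=\tfP_m{}^kU_{k\ell ij}.
\end{align*}
By (\ref{quarter}), $|V|^2=\frac14|\tfP|^2|U|^2$. Moreover,
\begin{align}\label{divV}
\nabla^mV_{m\ell ij}=\tfP^{mk}\nabla_mU_{k\ell ij}+\tfrac34U_{k\ell ij}\nabla^kJ ,
\end{align}
so (\ref{GG1}) becomes
\begin{align}\label{psieq}
\Delta\psi_{\ell ij}=-2\nabla^mV_{m\ell ij}+\tfrac12U_{k\ell ij}\nabla^kJ+\tfrac52J\psi_{\ell ij}.
\end{align}

We decompose four-tensors according to their first two indices. Write $V=V^s+V^-$, where $V^s$ is symmetric and $V^-$ is skew. As noted in Section \ref{Back}, $V^-$ is anti-self-dual. Equation (\ref{GG2}) says exactly that the skew part of $\nabla\psi+V$ is $-A$. Let $Z$ be the symmetric part of $\nabla\psi$, and let $S=Z+V^s$. We obtain the pointwise orthogonal decompositions
\begin{align}\label{decomp}
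\nabla\psi=Z-A-V^-,\qquad \nabla\psi+V=S-A .
\end{align}
In particular $\langle A,U\rangle=-\langle\nabla\psi,U\rangle$, that is,
\begin{align}\label{AU}
\langle A,U\rangle=|\psi|^2-\nabla^k\big(U_{k\ell ij}\psi^{\ell ij}\big).
\end{align}
The definition of $A$ gives
\begin{align}\label{BochU}
\tfrac12\Delta|U|^2=|\nabla U|^2+3J|U|^2-4\langle A,U\rangle .
\end{align}
We abbreviate
\begin{align*}
\cE=\int J|\psi|^2,\qquad\cF=\int J\langle A,U\rangle .
\end{align*}
Multiplying (\ref{AU}) by $J$ and integrating gives
\begin{align}\label{gradJ}
\int U_{k\ell ij}\psi^{\ell ij}\nabla^kJ=\cF-\cE .
\end{align}

The first identity below is equivalent to one used in \cite{GG}. The third is the main new ingredient.

\begin{proposition}\label{Ids}
If $g$ is ASD and $U\in\ker\cD^*$, then
\begin{align}
\int|\tfP|^2|U|^2=4\|V\|^2&=4\|A\|^2+4\|S\|^2+8\cE+2\cF,\label{IdA}\\
6\|V^-\|^2&=\|\nabla\psi\|^2+2\|A\|^2+3\cE,\label{IdB}\\
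10\int\Theta&=4\|\nabla\psi\|^2+4\|A\|^2+16\cE-5\cF.\label{IdC}
\end{align}
\end{proposition}

\begin{proof}
Let $B=\int\langle\nabla\psi,V\rangle$ and $T=\int\tfP(\psi,\psi)$. We derive four relations.

\smallskip
\noindent\emph{Step 1.} Pair (\ref{psieq}) with $\psi$, integrate, and use (\ref{gradJ}). This gives
\begin{align}\label{r1}
B=-\tfrac12\|\nabla\psi\|^2-\cE-\tfrac14\cF .
\end{align}
Equivalently, $\|\nabla\psi+V\|^2+2\cE+\frac12\cF=\|V\|^2$. In view of (\ref{decomp}), this is (\ref{IdA}).

\smallskip
\noindent\emph{Step 2.} Integrate by parts in $B$, using (\ref{divV}), (\ref{cubic}) and (\ref{gradJ}):
\begin{align}\label{r2}
B=\tfrac35T-\int\Theta-\tfrac34(\cF-\cE).
\end{align}

\smallskip
\noindent\emph{Step 3.} We next take the divergence of $V$ in its second index. The Cotton tensor is anti-self-dual, so $U_{k\ell ij}\nabla^\ell P_m{}^k=0$. Therefore
\begin{align*}
\nabla^\ell V_{m\ell ij}=\tfrac14U_{kmij}\nabla^kJ-\tfP_m{}^k\psi_{kij}.
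\end{align*}
By (\ref{decomp}), $\nabla^\ell\psi^{mij}V_{m\ell ij}=\langle\nabla\psi,V\rangle+2|V^-|^2$. Integrating by parts, we get
\begin{align}\label{r3}
B+2\|V^-\|^2=T-\tfrac14(\cF-\cE).
\end{align}

\smallskip
\noindent\emph{Step 4.} Since $\nabla^\ell\psi_{\ell ij}=0$, commuting derivatives in an orthonormal frame gives
\begin{align*}
\psi_{mij}\nabla_\ell\nabla_m\psi_{\ell ij}=Ric(\psi,\psi)+2R_{\ell mid}\,\psi_{\ell dj}\psi_{mij}.
\end{align*}
For fixed $\ell$ and $m$, the part of $\psi_{\ell dj}\psi_{mij}$ that is skew in $i,d$ is a multiple of a commutator of self-dual forms. It is therefore self-dual, and the Weyl tensor does not contribute. Two of the four Schouten terms in (\ref{Rm}) vanish because $\psi$ is trace-free. The identity $\psi_{[\ell ij]}=0$ implies $\psi_{\ell dj}\Omega_{\ell j}=\frac12\psi_{d\ell j}\Omega_{\ell j}$ for every two-form $\Omega$. So each of the other two terms contributes $\frac12P(\psi,\psi)$ to $R_{\ell mid}\psi_{\ell dj}\psi_{mij}$. Hence
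\begin{align*}
\psi_{mij}\nabla_\ell\nabla_m\psi_{\ell ij}=(Ric+2P)(\psi,\psi)=4\tfP(\psi,\psi)+2J|\psi|^2 .
\end{align*}
By (\ref{decomp}), $\nabla_\ell\psi_{mij}\nabla_m\psi_{\ell ij}=|\nabla\psi|^2-2|A|^2-2|V^-|^2$. Integrating by parts,
\begin{align}\label{r4}
\|\nabla\psi\|^2-2\|A\|^2-2\|V^-\|^2=-4T-2\cE .
\end{align}

\smallskip
Now (\ref{r1}) and (\ref{r3}) give $T=2\|V^-\|^2-\frac12\|\nabla\psi\|^2-\frac54\cE$. Substituting this into (\ref{r4}) yields (\ref{IdB}), and then
\begin{align*}
T=-\tfrac16\|\nabla\psi\|^2+\tfrac23\|A\|^2-\tfrac14\cE .
\end{align*}
Inserting this expression and (\ref{r1}) into (\ref{r2}) gives (\ref{IdC}).
\end{proof}

\begin{corollary}\label{Key}
If in addition $J\geq0$, then
\begin{align}\label{key}
\int|\tfP|^2|U|^2+5\int|\tfP||\psi||\eta|\ \geq\ \tfrac{25}{8}\|\nabla\psi\|^2+\tfrac{97}{10}\|A\|^2+25\,\cE-\tfrac{21}{8}\cF .
\end{align}
\end{corollary}

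\begin{proof}
Since $V^s=S-Z$, we have $|V^s|^2\leq6|S|^2+\frac65|Z|^2$. By (\ref{decomp}), this integrates to
\begin{align*}
\|V\|^2-\|V^-\|^2\leq6\|S\|^2+\tfrac65\left(\|\nabla\psi\|^2-\|A\|^2-\|V^-\|^2\right).
\end{align*}
Eliminate $\|V\|^2$ and $\|V^-\|^2$ using (\ref{IdA}) and (\ref{IdB}). The result is
\begin{align*}
5\|S\|^2+\tfrac76\|\nabla\psi\|^2\geq\tfrac{34}{15}\|A\|^2+\tfrac{21}{10}\cE+\tfrac12\cF .
\end{align*}
Multiplying by $\frac34$ and using $\cE\geq0$, we get
\begin{align}\label{aux}
4\|S\|^2+\tfrac78\|\nabla\psi\|^2\geq\tfrac{17}{10}\|A\|^2+\cE+\tfrac38\cF .
\end{align}
On the other hand, (\ref{IdA}), (\ref{IdC}) and Lemma \ref{split} show that the left side of (\ref{key}) is at least
\begin{align*}
4\|\nabla\psi\|^2+4\|S\|^2+8\|A\|^2+24\cE-3\cF .
\end{align*}
Now apply (\ref{aux}).
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{MainProof}

If $2\chi+3\tau>0$ then (\ref{GGcond}) holds, so we may assume $2\chi+3\tau\leq0$. We will work with the conformal metric given by the next theorem, which is proved in the Appendix. Let
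\begin{align*}
G(J)=\tfrac34J^2+97J-\tfrac{391}{4}=\tfrac14(J-1)(3J+391).
\end{align*}

\begin{theorem}\label{Metric}
Let $(M^4,g_0)$ be ASD with $Y>0$ and $-Y^2/(3\pi^2)\leq2\chi+3\tau\leq0$. Then there is a smooth metric $g\in[g_0]$ such that
\begin{align}\label{PDE}
J\geq1,\qquad|\tfP|^2\leq-\tfrac34\Delta J+G(J).
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $g$ satisfy (\ref{PDE}), and let $U\in\ker\cD^*$. We bound the two terms on the left of (\ref{key}) from above, using the weights
\begin{align*}
w=19+\tfrac34J,\qquad\rho=\min\left\{10+\tfrac{15}{8}J,\ w\right\}.
\end{align*}
As a function of $J$, the weight $\rho$ has slope $\rho'=\frac{15}{8}$ for $J<8$ and $\rho'=\frac34$ for $J\geq8$.

\smallskip
\noindent\emph{The first term.} By (\ref{PDE}), $|\tfP|^2\leq-\Delta w+G$. Multiply by $|U|^2$, integrate by parts, and use (\ref{BochU}) and (\ref{gradU}):
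\begin{align*}
\int|\tfP|^2|U|^2\leq\int\Big\{(G-6wJ)|U|^2+8w\langle A,U\rangle-\tfrac{16}{5}w|\psi|^2-2w|\eta|^2\Big\}.
\end{align*}
By (\ref{AU}), we may add $88\int\big(|\psi|^2-\langle A,U\rangle\big)=0$ to the right side. This gives
\begin{align}\label{up1}
\begin{split}
\int|\tfP|^2|U|^2\leq\int\Big\{&-\Big(\tfrac{15}{4}J^2+17J+\tfrac{391}{4}\Big)|U|^2+(64+6J)\langle A,U\rangle\\
&+\tfrac15(136-12J)|\psi|^2-2w|\eta|^2\Big\}.
\end{split}
\end{align}

\smallskip
\noindent\emph{The second term.} Since $0<\rho\leq w$,
\begin{align}\label{young}
5|\tfP||\psi||\eta|\leq2w|\eta|^2+\tfrac{25}{8}\,\rho^{-1}|\tfP|^2|\psi|^2 .
\end{align}
The function $\rho$ is Lipschitz, so we may integrate by parts and complete the square:
\begin{align*}
\int(-\Delta J)\frac{|\psi|^2}{\rho}=\int\Big\{\frac{2}{\rho}\langle\nabla_{\nabla J}\psi,\psi\rangle-\frac{\rho'}{\rho^2}|\nabla J|^2|\psi|^2\Big\}\leq\int\frac{|\nabla\psi|^2}{\rho'} .
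\end{align*}
Note that $3/(4\rho')$ equals $\frac25$ where $J<8$, and equals $1$ elsewhere. Also, $|\nabla\psi|\geq|A|$ by (\ref{decomp}). Hence (\ref{PDE}) implies
\begin{align}\label{ground}
\int\frac{|\tfP|^2|\psi|^2}{\rho}\leq\int\frac{G}{\rho}|\psi|^2+\|\nabla\psi\|^2-\frac35\int_{\{J<8\}}|A|^2 .
\end{align}
For $J\geq1$ we have $\rho\geq11+\frac34J$ and $\frac14(3J+391)\leq\frac{17}{2}\left(11+\frac34J\right)$. Thus $G/\rho\leq\frac{17}{2}(J-1)$, and so $\frac{25}{8}G/\rho\leq27(J-1)$. Combining this with (\ref{young}) and (\ref{ground}),
\begin{align}\label{up2}
5\int|\tfP||\psi||\eta|\leq\int\Big\{2w|\eta|^2+27(J-1)|\psi|^2\Big\}+\tfrac{25}{8}\|\nabla\psi\|^2-\tfrac{15}{8}\int_{\{J<8\}}|A|^2 .
\end{align}

\smallskip
\noindent\emph{Conclusion.} Substitute (\ref{up1}) and (\ref{up2}) into (\ref{key}). The terms involving $\eta$ and $\nabla\psi$ cancel. The coefficient of $|\psi|^2$ is
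\begin{align*}
25J-\tfrac15(136-12J)-27(J-1)=\tfrac15(2J-1)>0,
\end{align*}
so this term may be dropped. The coefficient of $|A|^2$ is $\frac{97}{10}+\frac{15}{8}$ where $J<8$, and $\frac{97}{10}$ elsewhere. It is therefore at least $c$, where we set $c=\frac{23}{2}$ on $\{J<8\}$ and $c=\frac{19}{2}$ on $\{J\geq8\}$. Thus
\begin{align*}
0\geq\int\Big\{c|A|^2-\Big(64+\tfrac{69}{8}J\Big)\langle A,U\rangle+\Big(\tfrac{15}{4}J^2+17J+\tfrac{391}{4}\Big)|U|^2\Big\}.
\end{align*}
Completing the square in $A$ gives $0\geq\int H|U|^2$, where
\begin{align*}
H=\tfrac{15}{4}J^2+17J+\tfrac{391}{4}-\frac{1}{4c}\Big(64+\tfrac{69}{8}J\Big)^2 .
\end{align*}
We have $\left(64+\frac{69}{8}J\right)^2\leq4096+1104J+\frac{149}{2}J^2$, and hence
\begin{align*}
46H&\geq98J^2-322J+400&&\text{where }J<8,\\
38H&\geq68J^2-458J-382&&\text{where }J\geq8 .
\end{align*}
The first quadratic has negative discriminant. The second equals $306$ at $J=8$ and is increasing for $J\geq8$. So $H>0$ everywhere, and therefore $U\equiv0$.
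\end{proof}

\section{Proof of Theorem \ref{Dim}}\label{DimProof}

We use the following form of the Cwikel--Lieb--Rozenblum inequality; compare also \cite{LY}.

\begin{theorem}[\cite{GKS}]\label{CLR}
There is a universal constant $C_0$ with the following property. Let $(M^4,g)$ have $Y>0$, let $E$ be a vector bundle with a metric and a compatible connection, and let $f\geq0$ be a smooth function. Then the operator $-\Delta+\frac16R-f$ on sections of $E$ has at most $C_0\operatorname{rank}(E)\,Y^{-2}\int f^2$ negative eigenvalues, counted with multiplicity.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Dim}]
Let $k=-(2\chi+3\tau)$. By Theorem \ref{Main}, we may assume $k>Y^2/(3\pi^2)$. By the solution of the Yamabe problem (see \cite{LP}), we may also assume that $g$ has unit volume and $J\equiv Y/6$. Then (\ref{CGB}) gives
\begin{align}\label{energy}
0<\int|\tfP|^2=\frac{Y^2}{48}+2\pi^2k\leq3\pi^2k .
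\end{align}

Consider the equation
\begin{align}\label{ric}
-\Delta u+u^2=|\tfP|^2 .
\end{align}
The constants $0$ and $\max|\tfP|$ are a subsolution and a supersolution, so there is a smooth solution $u\geq0$. Since $\tfP\not\equiv0$, the strong maximum principle gives $u>0$. Integrating (\ref{ric}) shows that $\int u^2=\int|\tfP|^2$. The function $v=\log u$ satisfies
\begin{align}\label{logu}
\Delta v=u-u^{-1}|\tfP|^2-|\nabla v|^2 .
\end{align}
For any tensor field $\xi$ it follows that
\begin{align*}
\int|\nabla v|^2|\xi|^2\leq\int(u-\Delta v)|\xi|^2\leq\int\Big\{u|\xi|^2+\tfrac12|\nabla v|^2|\xi|^2+2|\nabla\xi|^2\Big\},
\end{align*}
and hence
\begin{align}\label{hardy}
\int|\nabla v|^2|\xi|^2\leq\int\Big\{4|\nabla\xi|^2+2u|\xi|^2\Big\}.
\end{align}

Given $U\in\ker\cD^*$, set
\begin{align*}
\xi=u^{-1/4}\psi,\qquad\zeta=u^{1/4}U,\qquad q=u^{-1/2}|\tfP||\zeta|=2u^{-1/4}|V| .
\end{align*}

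\smallskip
\noindent\emph{The estimate for $\xi$.} We have
\begin{align*}
\nabla\psi=u^{1/4}\big(\nabla\xi+\tfrac14dv\otimes\xi\big),\qquad\nabla(u^{-1/2}\psi)=u^{-1/4}\big(\nabla\xi-\tfrac14dv\otimes\xi\big).
\end{align*}
Pair (\ref{psieq}) with $u^{-1/2}\psi$ and integrate. Since $J$ is constant,
\begin{align*}
\int\Big\{|\nabla\xi|^2-\tfrac1{16}|\nabla v|^2|\xi|^2+\tfrac52J|\xi|^2\Big\}
&\leq\int q\Big(|\nabla\xi|+\tfrac14|\nabla v||\xi|\Big)\\
&\leq\int\Big\{\tfrac14|\nabla\xi|^2+\tfrac1{16}|\nabla v|^2|\xi|^2+\tfrac54q^2\Big\}.
\end{align*}
Applying (\ref{hardy}) and using $J>0$, we obtain
\begin{align}\label{xi}
\int\Big\{|\nabla\xi|^2+J|\xi|^2\Big\}\leq\int\Big\{5q^2+u|\xi|^2\Big\}.
\end{align}

\smallskip
\noindent\emph{The estimate for $\zeta$.} By (\ref{logu}),
\begin{align*}
\Delta u^{1/2}=u^{1/2}\Big(\tfrac12u-\tfrac12u^{-1}|\tfP|^2-\tfrac14|\nabla v|^2\Big).
\end{align*}
Multiply (\ref{BochU}) by $u^{1/2}$ and integrate by parts, using (\ref{AU}) and (\ref{quarter}):
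\begin{align*}
\int\Big\{u^{1/2}&|\nabla U|^2+3J|\zeta|^2+\tfrac14q^2+\tfrac18|\nabla v|^2|\zeta|^2\Big\}\\
&=\int\Big\{\tfrac14u|\zeta|^2+4u|\xi|^2+2u^{1/2}\langle\nabla v\hook\zeta,\xi\rangle\Big\}\\
&\leq\int\Big\{\tfrac14u|\zeta|^2+8u|\xi|^2+\tfrac1{16}|\nabla v|^2|\zeta|^2\Big\}.
\end{align*}
Since $\frac12|\nabla\zeta|^2\leq u^{1/2}|\nabla U|^2+\frac1{16}|\nabla v|^2|\zeta|^2$, it follows that
\begin{align}\label{zeta}
\int\Big\{\tfrac12|\nabla\zeta|^2+3J|\zeta|^2+\tfrac14q^2\Big\}\leq\int\Big\{\tfrac14u|\zeta|^2+8u|\xi|^2\Big\}.
\end{align}

\smallskip
\noindent\emph{Conclusion.} Add twenty times (\ref{zeta}) to (\ref{xi}). The terms involving $q$ cancel. Thus the section $X=(\xi,\sqrt{10}\,\zeta)$ of the rank thirteen bundle $\cS\oplus\cW^+$ satisfies
\begin{align*}
\int\Big\{|\nabla X|^2+J|X|^2\Big\}\leq161\int u|X|^2 .
\end{align*}
The map $U\mapsto X$ is linear and injective. Hence $-\Delta+J-162u$ is negative definite on a space of sections of dimension $\dim\ker\cD^*$. By the min-max principle, Theorem \ref{CLR} and (\ref{energy}),
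\begin{align*}
\dim H^2_{ASD}\leq13\cdot162^2\,C_0\,Y^{-2}\int u^2\leq39\cdot162^2\pi^2C_0\,\frac{k}{Y^2},
\end{align*}
which proves the theorem.
\end{proof}

\section{Appendix: The proof of Theorem \ref{Metric}}

The $Q$-curvature is $Q=-\frac12\Delta J+\frac34J^2-|\tfP|^2$. We need the following existence theorem. It is the case $\gamma_1^\pm=0$ of \cite[Theorem 5.2]{GG}, and rests on the work of Chang--Yang \cite{CY} and the regularity theory of \cite{CGY,UV}.

\begin{theorem}\label{Exist}
Let $(M^4,g_0)$ be a closed four-manifold with $\int Q<8\pi^2$. Let $\gamma_2<0$, $\gamma_3<0$ and $\gamma_4\leq0$. Then there is a smooth metric in $[g_0]$ of unit volume for which $\gamma_2Q-\gamma_3\Delta R+\frac12\gamma_4R$ is constant.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Metric}]
Put $m=Y/12$. By (\ref{CGB}), the hypothesis says that $-96m^2\leq\int Q\leq0$. Apply Theorem \ref{Exist} with $\gamma_2=-6$, $\gamma_3=-\frac14$ and $\gamma_4=-194m$. We obtain a unit volume metric satisfying
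\begin{align*}
-\tfrac34\Delta J+\tfrac34J^2-|\tfP|^2+97mJ=\lambda
\end{align*}
for some constant $\lambda$. Since $\int J\geq Y/6=2m$, integration gives
\begin{align*}
\lambda\geq-96m^2+194m^2>\tfrac{391}{4}m^2 .
\end{align*}
Therefore
\begin{align}\label{PDEm}
0\leq|\tfP|^2\leq-\tfrac34\Delta J+\tfrac34J^2+97mJ-\tfrac{391}{4}m^2 .
\end{align}

We first show that $J>0$, by the maximum principle argument used in \cite{GG}. Since $Y>0$, there is a function $\phi>0$ with $-\Delta\phi+J\phi=\lambda_1\phi$ and $\lambda_1>0$. At a minimum point of $J/\phi$ we have
\begin{align*}
\Delta J\geq\frac{J}{\phi}\Delta\phi=J^2-\lambda_1J .
\end{align*}
If $J\leq0$ at that point, then $\Delta J\geq J^2$ there, which contradicts (\ref{PDEm}). So $J>0$ everywhere.

At a minimum point of $J$, inequality (\ref{PDEm}) gives $(J-m)(3J+391m)\geq0$. Hence $J\geq m$. Finally, replace $g$ by $mg$. This divides $J$ by $m$, and divides $|\tfP|^2$ and $\Delta J$ by $m^2$. The rescaled metric therefore satisfies (\ref{PDE}).
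\end{proof}

\end{document}
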